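\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{problem}[theo]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\wtH}{\mathrm{wt}_{\rm H}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\soc}{\mathrm{soc}}
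\newcommand{\comp}{\mathrm{comp}_{\cO}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title{A Classification of Support Weights with the MacWilliams Extension Property over Frobenius Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
The MacWilliams extension theorem is studied for weights that depend only on the support of a vector.
Over every finite Frobenius ring other than $\F_2$, all monotone weights of this kind that satisfy the theorem are determined.
Over every finite Frobenius ring, including $\F_2$, the same is done for weighted poset block weights with an arbitrary poset and for combinatorial weights with an arbitrary covering.
The classification contains the theorem of Barra and Gluesing-Luerssen on poset weights.
It involves one exceptional configuration, which is allowed over fields and over no other ring.
For fields with at least five elements, it also yields all matrix groups with the local-global property that contain the diagonal group.

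\smallskip
{\bf Keywords:} MacWilliams extension theorem, weighted posets, combinatorial weights, local-global property

\smallskip
{\bf MSC (2020):} 94B05, 16L60, 06A07

\section{Introduction}

MacWilliams~\cite{Mac62} proved in 1962 that a linear map between codes over a finite field that keeps Hamming weights is the restriction of a monomial transformation.
Wood~\cite{Wo99} extended this to finite Frobenius rings.
The search for other weights and matrix groups with such an extension theorem goes back to Goldberg~\cite{Gol80}.
Barra and Gluesing-Luerssen~\cite{BGL15} took it up through their local-global property.
Their main result \cite[Thms.~7.4 and~7.6]{BGL15} concerns the poset weights of Brualdi et al.~\cite{BGL95}: over a finite Frobenius ring, such a weight satisfies the extension theorem precisely when the poset is hierarchical.

Later work has moved to larger families.
One of them consists of the weighted poset block weights, in which each element of the poset stands for a block of coordinates and carries a positive label; see Hyun et al.~\cite{HKP19} and Machado/Firer~\cite{MF18}.
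Etzion et al.~\cite{EFM18} studied the extension theorem for the binary weights of this type that come from directed graphs.
The most general results known to us are due to Xu, Kan, and Han~\cite{XKH22}; see also~\cite{XKH25}.
They work over module alphabets, show under mild assumptions that a unique decomposition property is necessary, and characterize the extension property when the poset is hierarchical or all labels equal~$1$.
For arbitrary labels on a non-hierarchical poset they give no characterization.

A second family consists of Gabidulin's combinatorial weights~\cite{Gab73}, which are defined by coverings of the coordinate set.
Pinheiro et al.~\cite{PMF19} treated disconnected coverings over fields and made a conjecture about connected ones.
Xu et al.~\cite{XKH22r} found counterexamples to that conjecture.

Both families belong to the weights that respect support in the sense of Machado/Firer~\cite{MF18}: the weight of a vector is a monotone function of its support.
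In this paper we decide the extension problem for this entire class, over every finite Frobenius ring except~$\F_2$.
Each such weight determines a poset of coordinate blocks.
Our main result, Theorem~\ref{T-Main}, says that the extension theorem holds if and only if the weight carries exactly the following information: how many blocks the ideal generated by the support has in each class of a certain partition of this poset.
The members of a class must be indistinguishable in the poset, with one exception.
Over a field, and only there, two classes of size two may be joined like two parallel chains of length two.
In addition, classes of blocks with more than one coordinate obey a size bound of the kind found by Dyshko~\cite{Dy16,Dy17}.

For weighted poset block weights the theorem also holds over~$\F_2$.
It therefore contains the result of~\cite{BGL15}, and for Frobenius ring alphabets it removes the restriction on poset and labels in~\cite{XKH22}.
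In Theorem~\ref{T-Comb} we list all combinatorial weights with the extension property, again including the binary case.
Over fields with at least five elements monotonicity is not needed.
This solves \cite[Problem~2.5]{BGL15} over those fields for all groups containing the diagonal matrices.
We do not classify arbitrary weights over~$\F_2$, where every weight is a function of the support, and we do not treat general module alphabets.

Sections~\ref{S-Weights} and~\ref{S-Basics} contain definitions, examples, and known tools.
Section~\ref{S-Iso} describes the isometries of the ambient space.
The positive half of the classification is proved in Section~\ref{S-LocGlob} and the converse in Section~\ref{S-Main}.
The last section gives the applications.

\section{Support Weights and Examples}\label{S-Weights}

In this section we introduce the weights under consideration and attach a poset to each of them.
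Two examples then show that the answer to our problem depends on the alphabet.

In the whole paper $R$ is a finite Frobenius ring with $1\neq0$.
A \emph{code} is a left submodule of~$R^n$, maps are left linear, and matrices act from the right.
We write $[n]=\{1,\dots,n\}$, $\supp(x)=\{i\mid x_i\ne0\}$, and $\wtH(x)=|\supp(x)|$.
The standard basis is $e_1,\dots,e_n$.

\begin{defi}
A \emph{support weight} is a function $\wt:R^n\to\mathbb R$ such that $\wt(x)$ depends only on $\supp(x)$, and $\wt(0)=0<\wt(x)$ for $x\neq0$.
We write $\wt(S)$ for its value on vectors with support~$S$.
It is \emph{monotone} if $S\subseteq T$ implies $\wt(S)\le\wt(T)$.
An \emph{isometry} is a $\wt$-preserving linear automorphism of~$R^n$.
The weight \emph{satisfies the extension theorem} if every $\wt$-preserving linear map from a code into~$R^n$ extends to an isometry.
\end{defi}

Following~\cite{BGL15}, a linear map $f:\cC\to R^n$ is a \emph{local $\cU$-map} for a group $\cU\le\GL(n,R)$ if $f(x)\in x\,\cU$ for all $x\in\cC$.
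It is a \emph{global $\cU$-map} if it is given by a single matrix in~$\cU$.
The group has the \emph{local-global property} if all local $\cU$-maps are global.

\begin{defi}
A \emph{block poset} $\bP$ is a partition of $[n]$ into nonempty \emph{blocks}, together with a partial order on the set of blocks.
An \emph{automorphism} of $\bP$ is an order automorphism that preserves the sizes of the blocks.
An \emph{ideal} is a downward closed set of blocks, and $\ideal{\cdot}$ denotes the generated ideal.
For $x\in R^n$ let $x_p$ be the restriction of $x$ to the block~$p$, and put
\[
  I(x)=\ideal{\,p\mid x_p\neq0\,},\qquad U(p)=\{p'\mid p'>p\},\qquad D(p)=\{p'\mid p'<p\}.
\]
The block containing the coordinate $i$ is denoted by $p(i)$.
\end{defi}

\begin{exa}\label{E-Families}
(a) Let $\bP$ be a block poset and $\nu:\bP\to\mathbb R_{>0}$ a labeling.
Then $\wt(x)=\sum_{p\in I(x)}\nu(p)$ is a \emph{weighted poset block weight}.
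The poset weights are those with $\nu\equiv1$ and blocks of size one.

(b) Let $\cF$ be a family of sets with union $[n]$, none of which contains another.
The \emph{combinatorial weight} $\wt_{\cF}(x)$ is the least number of members of $\cF$ needed to cover $\supp(x)$.

Both are monotone support weights.
\end{exa}

Let $\wt$ be any support weight.
For $i,j\in[n]$ define
\[
   j\preceq i\ :\Longleftrightarrow\ \wt(S\cup\{j\})=\wt(S)\text{ for all $S\subseteq[n]$ with }i\in S.
\]
This relation is reflexive.
It is transitive, because $k\preceq j\preceq i$ and $i\in S$ give $\wt(S)=\wt(S\cup\{j\})=\wt(S\cup\{j,k\})=\wt(S\cup\{k\})$.
The equivalence classes of this preorder, with the induced order, form the \emph{block poset $\bP$ of} $\wt$.
Enlarging a support one coordinate at a time shows that
\[
   \wt(x)=\omega(I(x))
\]
for a unique function $\omega$ on the ideals of~$\bP$.
The \emph{symmetry group} $H$ of $\wt$ consists of the automorphisms $h$ of~$\bP$ with $\omega(hJ)=\omega(J)$ for all ideals~$J$.

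In Example~\ref{E-Families}(a) this construction returns the given block poset, as one sees by taking $S=\{i\}$.
There $\nu(p)=\omega(\ideal p)-\omega(D(p))$, so $H$ is the group of automorphisms that preserve~$\nu$.

\begin{problem}\label{P-Main}
Which support weights satisfy the extension theorem?
\end{problem}

\begin{exa}\label{E-Ladder}
Order $[4]$ by $1<2$ and $3<4$, with blocks of size one.
The poset weight violates the extension theorem \cite[Ex.~7.1]{BGL15}.
Now take the labels $\nu(1)=\nu(3)=1$ and $\nu(2)=\nu(4)=2$.
It will follow from Theorem~\ref{T-Main} that the resulting weight satisfies the extension theorem over every finite field.
Over $\Z_4$, however, $(1,2,2,0)\mapsto(2,2,1,0)$ defines a weight-preserving map that has no isometric extension.
Indeed, by Theorem~\ref{T-Iso} an extension would induce an automorphism of the poset that fixes the ideal $\{1,2,3\}$ and sends $1$ to~$3$.
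\end{exa}

\begin{exa}\label{E-Witt}
Let $R=\F_q$ with $q\in\{3,4\}$, and let $\ell$ be the characteristic.
For $x\ne0$ put $\wt(x)=1+(\wtH(x)\bmod\ell)$.
This weight records the value of $\sum_i x_i^{q-1}$, which is a nondegenerate quadratic form for $q=3$ and a nondegenerate Hermitian form for $q=4$.
By Witt's theorem \cite[Ch.~7]{Ta92}, an injective linear map on a subspace that preserves such a form extends to an isometry of the form.
Hence $\wt$ satisfies the extension theorem.
It is not monotone for $n\ge\ell$.
\end{exa}

\section{Basic Facts on Frobenius Rings and Isometry Equations}\label{S-Basics}

This section collects the known results that we need.

A finite ring $R$ is Frobenius if $\soc({}_RR)\cong R/\rad(R)$ as left modules.
Every right ideal of such a ring is the right annihilator of its left annihilator \cite[Thm.~15.1]{Lam99}.
We will use the following two extension results.

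\begin{theo}[{\cite[Thm.~6.3]{Wo99}}]\label{T-Wood}
A linear map from a code in $R^n$ into $R^n$ that preserves the Hamming weight is given by a permutation of the coordinates followed by right multiplication of each coordinate by a unit.
\end{theo}

\begin{theo}[{\cite[Thm.~5.6]{BGL15}}]\label{T-BGL}
Let $\cS$ be a subring of $R^{n\times n}$ such that, for all $A_1,\dots,A_n\in\cS^\times$, the matrix whose $i$-th column is the $i$-th column of $A_i$ lies in~$\cS$.
Let $f:\cC\to R^n$ be linear with $f(x)\in x\cS$ and $x\in f(x)\cS$ for all $x\in\cC$.
Then $f$ is a global $\cS^\times$-map.
\end{theo}

Write $R/\rad(R)\cong\prod_{i=1}^s\F_{q_i}^{\,r_i\times r_i}$ and define
\[
   N(R)=\min_{1\le i\le s}\ \prod_{j=1}^{r_i}(1+q_i^{\,j}).
\]
Then $N(R)\geq3$ and $N(\F_q)=q+1$.
This number is the least length of a nontrivial solution of the \emph{isometry equation}~\eqref{e-Iso} below.
The equation and bounds of this form are due to Dyshko~\cite{Dy16,Dy17}, and a version for finite lattices is in \cite[Sec.~5]{XKH22}.
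We include a proof of the form we use.
The indicator function of $K$ is denoted by~$1_K$.

\begin{lemma}\label{L-IsoEq}
For submodules $K_j,K'_j$ of a finite left $R$-module $M$ consider the equation
\begin{equation}\label{e-Iso}
   \sum_{j=1}^m1_{K_j}=\sum_{j=1}^m1_{K'_j}.
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{e-Iso} holds and $m<N(R)$, then $K'_1,\dots,K'_m$ is a rearrangement of $K_1,\dots,K_m$.
\item[(b)] There is a solution with $m=N(R)$ in which all $M/K_j$ and $M/K'_j$ embed in~$R^2$, exactly one $K_j$ equals~$M$, and no $K'_j$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_i$ be the simple module of the $i$-th factor, so that $R/\rad(R)\cong\bigoplus_iE_i^{r_i}$, and put $M_i=E_i^{r_i+1}$.
By Nakayama's lemma, a finite module is non-cyclic if and only if it maps onto some~$M_i$.
The submodule lattice of $M_i$ is the subspace lattice of $\F_{q_i}^{r_i+1}$.
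Its M\"obius function is $\mu(Z,M_i)=(-1)^dq_i^{d(d-1)/2}$ for $Z$ of codimension~$d$; see \cite[Sec.~3.10]{St12}.
The $q$-binomial theorem gives
\begin{equation}\label{e-Mu}
   \sum_{Z\subseteq M_i}|\mu(Z,M_i)|=2\prod_{j=1}^{r_i}(1+q_i^{\,j}).
\end{equation}

(a) For a submodule $Y\subseteq M$ put $F(Y)=|\{j\mid Y\subseteq K_j\}|-|\{j\mid Y\subseteq K'_j\}|$.
By~\eqref{e-Iso}, $F$ vanishes on cyclic submodules.
Suppose the two lists differ as multisets.
Then $F$ is nonzero on any submodule that is maximal among those with different multiplicities.
Let $Y$ be minimal with $F(Y)\neq0$, and put
$d(Z)=|\{j\mid K_j\cap Y=Z\}|-|\{j\mid K'_j\cap Y=Z\}|$.
For $Z\subseteq Y$ we have $F(Z)=\sum_{Z\subseteq Z'\subseteq Y}d(Z')$, so M\"obius inversion gives $d(Z)=\mu(Z,Y)F(Y)$.
Since $Y$ maps onto some~$M_i$, we obtain from~\eqref{e-Mu} that
$2m\ge\sum_Z|d(Z)|\ge\sum_Z|\mu(Z,Y)|\ge2N(R)$.

(b) Let $M=M_i$ for an index that attains $N(R)$.
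For every $y\in M$ we have $Ry\neq M$, hence $\sum_{Z\ni y}\mu(Z,M)=0$.
List each $Z$ with multiplicity $|\mu(Z,M)|$, among the $K_j$ if $\mu(Z,M)>0$ and among the $K'_j$ otherwise.
Taking $y=0$ and using~\eqref{e-Mu} shows that both lists have length~$N(R)$.
They solve~\eqref{e-Iso}, and $\mu(M,M)=1$.
Every quotient of $M$ embeds in $E_i^{2r_i}$ and hence in $\soc({}_RR)^2$.
\end{proof}

\section{Isometries of the Ambient Space}\label{S-Iso}

In this section we show that isometries act on the block poset.
We consider support weights of three types:
\begin{enumerate}
\item[(A)] $\wt$ is a weighted poset block weight, and $R$ is arbitrary;
\item[(B)] $\wt$ is monotone, and $R\neq\F_2$;
\item[(C)] $\wt$ is arbitrary, $|R|\geq5$, and $R$ has no left ideal with exactly two elements.
\end{enumerate}
For type (A) the next theorem is \cite[Cor.~3.1]{XKH22}, which generalizes Panek et al.~\cite{PFKH08}, and we use the idea of \cite[Lem.~3.2]{XKH22}.
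For type (B) over fields, a description of the isometry group is announced in \cite[Thm.~1]{MF18}.
Type (C) is related to Borevich's description~\cite{Bo76} of the groups containing the diagonal matrices.
The proof below covers all three types.

\begin{theo}\label{T-Iso}
Let $\wt$ be of type (A), (B), or (C).
For every isometry $g$ there is an $h\in H$ such that $I(g(x))=hI(x)$ for all $x\in R^n$.
\end{theo}

\begin{proof}
For an ideal $J$ put $V_J=\{x\mid I(x)\subseteq J\}$.
Let $i\in[n]$, and let $p$ be a block with $g(e_i)_p\neq0$.
We claim that
\begin{equation}\label{e-Claim}
   g(u)\in V_{\ideal p}\ \Longrightarrow\ u\in V_{\ideal{p(i)}}.
\end{equation}
Fix such a $u$ and put $\phi(x)=g(x)_p$.
If $\phi(x)\ne0$, then $p\in I(g(x))$, and thus
\begin{equation}\label{e-Incl}
   I(g(u))\subseteq I(g(x))\quad\text{and}\quad I(g(x+u))\subseteq I(g(x)).
\end{equation}
If also $\phi(x+u)\neq0$, then by symmetry the second inclusion is an equality.

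For type (A) take $x=e_i$.
By~\eqref{e-Incl}, both $u$ and $e_i+u$ have weight at most $\wt(e_i)$.
One of the two has a nonzero $i$-th entry.
Its ideal contains $\ideal{p(i)}$, and it equals $\ideal{p(i)}$ because the labels are positive.
This proves~\eqref{e-Claim}.

For the other types put $T=\supp(u)$.
We show that $\wt(S\cup T)=\wt(S)$ whenever $i\in S$.
Since $|R|\ge3$, we may choose $x_j\notin\{0,-u_j\}$ for $j\in S\setminus\{i\}$.
Put $x_j=0$ for $j\notin S$.
It remains to choose~$x_i$, and any $x_i\neq-u_i$ gives $\supp(x+u)=S\cup T$.
Let $L=\{r\in R\mid r\phi(e_i)=0\}$, which is a proper left ideal.
Each of the equations $\phi(x)=0$ and $\phi(x+u)=0$ holds for at most $|L|$ values of~$x_i$.

For type (B) we have $1+|L|\le1+|R|/2<|R|$.
Hence we can choose $x_i\ne-u_i$ with $\phi(x)\ne0$.
Then \eqref{e-Incl} and monotonicity give $\wt(S\cup T)\le\wt(x)\le\wt(S)\le\wt(S\cup T)$.

For type (C) we have $2+2|L|<|R|$.
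This is clear for a field.
Otherwise $|R|\geq7$, since $\Z_6$ is excluded, and $|L|\le|R|/3$, since $R/L\cong R\phi(e_i)$ projects onto a nonzero left ideal.
Hence we can choose $x_i\notin\{0,-u_i\}$ with $\phi(x)\ne0\ne\phi(x+u)$.
Then $\wt(S\cup T)=\wt(x+u)=\wt(x)=\wt(S)$.

In both cases it follows that $\wt(S\cup\{j\})=\wt(S\cup T)=\wt(S)$ for all $j\in T$ and $S\ni i$.
Thus $j\preceq i$ for all $j\in T$, which is~\eqref{e-Claim}.

Summing~\eqref{e-Claim} over the blocks $p$ with $g(e_i)_p\neq0$ gives $V_{I(g(e_i))}\subseteq g(V_{\ideal{p(i)}})$.
The module $V_J$ is generated by the $e_i$ with $p(i)\in J$.
Therefore $g(V_J)=V_{J'}$, where $J'$ is the union of the ideals $I(g(e_i))$ for these~$i$.
So $g$ induces an automorphism of the lattice of ideals.
The join-irreducible ideals are the principal ones, and hence $J'=hJ$ for an order automorphism~$h$.
It preserves block sizes because $|V_{\ideal p}/V_{D(p)}|=|R|^{|p|}$.
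Finally, $I(x)$ is the smallest $J$ with $x\in V_J$.
This gives $I(g(x))=hI(x)$, and $h\in H$ because $g$ is an isometry.
\end{proof}

\section{Admissible Partitions and the Local-Global Property}\label{S-LocGlob}

In this section we construct the groups that occur in the classification and prove that they have the local-global property.
Let $\bP$ be any block poset.

\begin{defi}\label{D-Ladder}
Blocks $p,p'$ are \emph{twins} if $U(p)=U(p')$ and $D(p)=D(p')$.
A block $a$ \emph{hangs from} $b$ if $U(a)=\{b\}\cup U(b)$, that is, if $b$ is the least block above~$a$.
Four distinct blocks $a,a',b,b'$ form a \emph{ladder} if $a$ hangs from~$b$, $a'$ hangs from~$b'$, and
\[
   U(b)=U(b'),\qquad D(a)=D(a'),\qquad D(b)\setminus\{a\}=D(b')\setminus\{a'\}.
\]
We call $\{a,a'\}$ its \emph{lower rung} and $\{b,b'\}$ its \emph{upper rung}.
\end{defi}

The only relations among the four blocks of a ladder are $a<b$ and $a'<b'$, as in Example~\ref{E-Ladder}.
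The transposition of two twins is an order automorphism, and so is the \emph{flip} $(a\;a')(b\;b')$ of a ladder.
The symmetric differences are $U(a)\triangle U(a')=\{b,b'\}$ and $D(b)\triangle D(b')=\{a,a'\}$.
Hence a rung does not consist of twins, and it belongs to only one ladder.

\begin{defi}\label{D-Adm}
A partition $\cO$ of $\bP$ into \emph{classes} is \emph{admissible} (over $R$) if the following hold.
\begin{enumerate}
\item[(1)] Blocks in the same class have the same size.
\item[(2)] If a class does not consist of twins, then $R$ is a field and the class is a rung of a ladder. Both rungs of this ladder are classes, and the blocks of its lower rung have size one.
\item[(3)] A class of blocks of size at least two has fewer than $N(R)$ members.
\end{enumerate}
The \emph{composition} of an ideal $J$ is $\comp(J)=(|J\cap O|)_{O\in\cO}$, and $\comp(x):=\comp(I(x))$.
\end{defi}

Fix an admissible partition~$\cO$.
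Let $H_{\cO}$ be the group of automorphisms of~$\bP$ generated by the transpositions within the classes of twins and by the flips of the ladders in~(2).
It is a direct product with one symmetric group for each class of twins and one group of order two for each of these ladders.
Its orbits on $\bP$ are the classes.

\begin{lemma}\label{L-Comp}
Two ideals have the same composition if and only if they are in the same $H_{\cO}$-orbit.
\end{lemma}

\begin{proof}
The group preserves compositions.
For the converse we may treat the direct factors separately, and the classes of twins are clear.
Up to the flip, an ideal meets a ladder in $\emptyset$, $\{a\}$, $\{a,a'\}$, $\{a,b\}$, $\{a,a',b\}$, or $\{a,a',b,b'\}$.
These six sets are distinguished by the sizes of their intersections with the rungs.
\end{proof}

Let $\cS$ be the ring of all $A\in R^{n\times n}$ with $A_{ij}=0$ unless $p(j)\le p(i)$.
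Then $I(xA)\subseteq I(x)$, with equality for $A\in\cS^\times$.
For an automorphism $h$ of~$\bP$, let $\Pi_h$ be the permutation matrix that moves the coordinates of each block~$p$, in increasing order, to those of~$hp$.
It satisfies $I(x\Pi_h)=hI(x)$ and normalizes~$\cS$.
Hence
\[
   \cG(\bP,\cO)=\{A\Pi_h\mid A\in\cS^\times,\ h\in H_{\cO}\}
\]
is a subgroup of $\GL(n,R)$ that preserves compositions.

The next lemma is obtained by the method of \cite[Thm.~6.1]{BGL15}.
Maps preserving $I(x)$ are also studied in \cite[Sec.~4]{XKH22}.

\begin{lemma}\label{L-Ideal}
A linear map $f:\cC\to R^n$ with $I(f(x))=I(x)$ for all $x\in\cC$ is a global $\cS^\times$-map.
\end{lemma}

\begin{proof}
Let $y=f(x)$ and $j\in[n]$.
If $rx_i=0$ for all $i$ with $p(i)\geq p(j)$, then $p(j)\notin I(rx)=I(ry)$, and so $ry_j=0$.
The annihilator property gives $y_j\in\sum_{p(i)\ge p(j)}x_iR$.
Thus $y\in x\cS$, and likewise $x\in y\cS$.
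Since $\cS$ is defined by a pattern of zeros, Theorem~\ref{T-BGL} applies.
\end{proof}

\begin{theo}\label{T-Suff}
Let $\cO$ be admissible.
Every linear map $f:\cC\to R^n$ that preserves $\comp$ is a global $\cG(\bP,\cO)$-map.
In particular, $\cG(\bP,\cO)$ has the local-global property.
\end{theo}

\begin{proof}
For each block $p$ consider the submodules
\[
   K_p=\{x\in\cC\mid p\notin I(x)\},\qquad K'_p=\{x\in\cC\mid p\notin I(f(x))\}.
\]
The hypothesis says that $\sum_{p\in O}1_{K_p}=\sum_{p\in O}1_{K'_p}$ for every class~$O$.
We construct an $h\in H_{\cO}$ with $K'_{hp}=K_p$ for all~$p$, one direct factor at a time.

For a class of twins of block size at least two, Lemma~\ref{L-IsoEq}(a) provides the permutation.

Let $O$ be a class of twins of block size one, and let $U=U(p)$ for $p\in O$.
The set $U$ is $H_{\cO}$-invariant and hence a union of classes.
Therefore
\[
   W:=\{x\in\cC\mid I(x)\cap U=\emptyset\}=\{x\in\cC\mid I(f(x))\cap U=\emptyset\}.
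\]
For $p\in O$ we have $K_p=\{x\in W\mid x_p=0\}$ and $K'_p=\{x\in W\mid f(x)_p=0\}$.
So for $x$ in the submodule $W$, the vectors $(x_p)_{p\in O}$ and $(f(x)_p)_{p\in O}$ have the same Hamming weight.
Sending the first to the second is thus a well-defined linear map, and Theorem~\ref{T-Wood} provides the permutation.

Now consider a ladder $a,a',b,b'$ as in Definition~\ref{D-Adm}(2), so that $R$ is a field.
Since $2<N(R)$, Lemma~\ref{L-IsoEq}(a) shows that on each rung the identity or the transposition matches the $K_p$ with the~$K'_p$.
Suppose that neither the identity nor the flip does so on the whole ladder.
Then $K_a\neq K_{a'}$ and $K_b\neq K_{b'}$, and the transposition is needed on exactly one rung.
As $a$ hangs from $b$ and has size one, $K_a=\{x\in K_b\mid x_a=0\}$ has codimension at most one in~$K_b$.
The same holds for the inclusions $K_{a'}\subseteq K_{b'}$, $K'_a\subseteq K'_b$, and $K'_{a'}\subseteq K'_{b'}$.
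The last two are $K_a\subseteq K_{b'}$ and $K_{a'}\subseteq K_b$, in some order.
Thus each of $K_a,K_{a'}$ has codimension at most one in each of $K_b,K_{b'}$.
But there are $X\in\{K_a,K_{a'}\}$ and $Y\in\{K_b,K_{b'}\}$ with
\[
   X\subsetneq K_a+K_{a'}\subseteq K_b\cap K_{b'}\subsetneq Y,
\]
which is a contradiction.

We have found $h\in H_{\cO}$ with $I(f(x))=hI(x)$ for all $x\in\cC$.
Lemma~\ref{L-Ideal}, applied to $x\mapsto f(x)\Pi_h^{-1}$, finishes the proof.
\end{proof}

\section{Support Weights Satisfying the Extension Theorem}\label{S-Main}

We now show that for the types (A), (B), and (C), the previous section accounts for all solutions of Problem~\ref{P-Main}.

\begin{theo}\label{T-Main}
Let $R$ be a finite Frobenius ring and $\wt$ a support weight on $R^n$ with block poset~$\bP$ and symmetry group~$H$.
Assume that $\wt$ is a weighted poset block weight, or that $\wt$ is monotone and $R\ne\F_2$, or that $|R|\ge5$ and $R$ has no left ideal with exactly two elements.
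Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\wt$ satisfies the extension theorem.
\item[(ii)] There is an admissible partition $\cO$ of $\bP$ such that for all $x,y\in R^n$
\[
   \wt(x)=\wt(y)\ \Longleftrightarrow\ \comp(x)=\comp(y).
\]
\end{enumerate}
In this case the classes of $\cO$ are the orbits of $H$, and the isometry group is $\cG(\bP,\cO)$.
\end{theo}

The proof needs several steps.
Up to and including Proposition~\ref{P-Gen}, we assume that $\wt$ is as in the theorem and satisfies~(i).
The word \emph{orbit} refers to the action of $H$ on~$\bP$.
The \emph{height} of a block is the largest length of a chain ending in it.
It is constant on orbits, so orbits are antichains.
For a block~$p$ let $e_p$ be the standard basis vector of its first coordinate, and for a set $Q$ of blocks put $e_Q=\sum_{p\in Q}e_p$.

Let $\lambda,\lambda':M\to R^n$ be linear maps with $\wt\circ\lambda=\wt\circ\lambda'$.
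They have the same kernel, so $\lambda(y)\mapsto\lambda'(y)$ is a well-defined weight-preserving map.
By (i) and Theorem~\ref{T-Iso},
\begin{equation}\label{e-Test}
   \text{there is an $h\in H$ such that }I(\lambda'(y))=hI(\lambda(y))\text{ for all }y\in M.
\end{equation}
We will use (i) only in this form.

\begin{lemma}\label{L-Flag}
Let $a,a'$ be in the same orbit, and let $J$ be an ideal containing both.
Suppose that $R$ is not a field, or that $|a|\geq2$, or that neither $a$ nor $a'$ is maximal in~$J$.
Then some $h\in H$ satisfies $hJ=J$ and $ha=a'$.
\end{lemma}

\begin{proof}
If $R$ is not a field, pick a nonzero non-unit~$z$.
Since $R$ is finite, $rz=0$ for some $r\neq0$.
Put $\lambda(r)=r(ze_{J\setminus\{a\}}+e_a)$ for $r\in R$.
Its ideal is $J$ if $rz\neq0$, and it is $\ideal a$ if $rz=0\ne r$.

In the other two cases put $\lambda(r,s)=re_J+sv$ for $(r,s)\in R^2$.
Here $v$ is the standard basis vector of the second coordinate of $a$ if $|a|\ge2$, and $v=e_a$ otherwise.
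The ideal of $\lambda(r,s)$ is $J$ if $r\ne0$, and it is $\ideal a$ if $r=0\neq s$.

Define $\lambda'$ in the same way from~$a'$.
Since $\omega(\ideal a)=\omega(\ideal{a'})$, we may apply~\eqref{e-Test}.
It gives $hJ=J$ and $h\ideal a=\ideal{a'}$.
\end{proof}

\begin{lemma}\label{L-UpDown}
\begin{enumerate}
\item[(a)] Let $a,a'$ be in the same orbit with $U(a)\neq U(a')$.
Then $R$ is a field, $|a|=1$, and $a,a'$ hang from distinct blocks $b,b'$ with $U(b)=U(b')$.
\item[(b)] Let $b,b'$ be in the same orbit and $a\in D(b)\setminus D(b')$.
Then $R$ is a field, $|a|=1$, $a$ hangs from~$b$, and $U(b)=U(b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call an ideal \emph{good} if it satisfies the hypotheses of Lemma~\ref{L-Flag} for $a,a'$.
An ideal containing a good ideal is good, and every good ideal $J$ satisfies $|J\cap U(a)|=|J\cap U(a')|$.
If $J$ is good and $c\notin J$, then $J\cup D(c)$ and $J\cup\ideal c$ are good ideals that differ exactly in~$c$.
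So $c$ lies in both or neither of $U(a)$ and $U(a')$.
Hence the nonempty set $T=U(a)\triangle U(a')$ is contained in every good ideal.

The ideal $\ideal{a,a'}$ is disjoint from $T$ and so is not good.
Thus $R$ is a field and $|a|=1$.
The sets $U(a)$ and $U(a')$ are distinct and of equal size, so neither contains the other.
Choose $b\in U(a)$ of least height and $g\in H$ with $ga=a'$, and put $b'=gb$.
The ideal $\ideal{b,b'}$ is good, and by the choice of $b$ it meets $U(a)\cup U(a')$ only in $b$ and~$b'$.
Therefore $T=\{b,b'\}$ with $b\neq b'$, and
\[
   U(a)=\{b\}\cup W,\qquad U(a')=\{b'\}\cup W,\qquad\text{where }W=U(a)\cap U(a').
\]
For $c\in W$ the ideal $\ideal c$ is good, so $c>b$ and $c>b'$.
Conversely, $U(b)\subseteq U(a)\setminus\{b\}=W$, and likewise for~$b'$.
Thus $U(b)=W=U(b')$.

(b) Choose $g\in H$ with $gb=b'$ and put $a'=ga$.
Then $b'\in U(a')\setminus U(a)$, so (a) applies.
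It shows that $a,a'$ hang from blocks $c,c'$ with $U(c)=U(c')$.
Now $U(a')\setminus U(a)\subseteq\{c'\}$ gives $c'=b'$, and $gc=c'$ gives $c=b$.
\end{proof}

The next lemma deals with maximal blocks, which Lemma~\ref{L-Flag} does not cover over a field.
Its proof uses four distinct points of the projective line.
Apart from Theorem~\ref{T-Iso}, this is the only place where $\F_2$ needs separate treatment.

\begin{lemma}\label{L-Swap}
Let $m\neq m'$ be maximal elements of an ideal~$J$.
Suppose that some $g\in H$ maps $m$ to~$m'$ and leaves $U(m)\cup U(m')$ invariant.
Then some $h\in H$ satisfies $hJ=J$ and $hm=m'$.
If $R$ is a field, one can also achieve $hm'=m$.
\end{lemma}

Such a $g$ exists, in particular, if $m,m'$ are in the same orbit and $U(m)=U(m')$.

\begin{proof}
By Lemma~\ref{L-Flag} we may assume that $R$ is a field.
The complement $J^*$ of $U(m)\cup U(m')$ is a $g$-invariant ideal containing~$J$, and $m,m'$ are maximal in it.
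Applying $g$ shows that
\begin{equation}\label{e-Star}
   \omega(J^*\setminus\{m\})=\omega(J^*\setminus\{m'\}).
\end{equation}
If $R\neq\F_2$, choose $\gamma\in R\setminus\{0,1\}$.
If $R=\F_2$, then $\wt$ is of type~(A), and \eqref{e-Star} says that $\nu(m)=\nu(m')$.
In this case we replace $J^*$ by~$J$, which keeps \eqref{e-Star} valid, and we put $\gamma=1$.
For $(r,s)\in R^2$ define
\begin{gather*}
   v(r,s)=(r+s)e_{J\setminus\{m,m'\}}+(r+\gamma s)e_{J^*\setminus J},\\
   \lambda(r,s)=re_m+se_{m'}+v(r,s),\qquad \lambda'(r,s)=se_m+re_{m'}+v(r,s).
\end{gather*}
If $rs\neq0$, the two vectors have the same support.
If $r\ne0=s$, their ideals are $J^*\setminus\{m'\}$ and $J^*\setminus\{m\}$.
If $r=0\neq s$, these two ideals occur in the opposite order.
By~\eqref{e-Star} we may apply~\eqref{e-Test}.
The resulting $h$ interchanges $J^*\setminus\{m\}$ and $J^*\setminus\{m'\}$.
Hence it fixes $J^*$ and interchanges $m$ and~$m'$.
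For $R=\F_2$ we are done.
Otherwise $\lambda(-\gamma,1)$ and $\lambda'(-\gamma,1)$ both have the ideal~$J$, so $hJ=J$.
\end{proof}

\begin{prop}\label{P-Orbits}
The partition of $\bP$ into orbits satisfies (1) and (2) of Definition~\ref{D-Adm}.
\end{prop}

\begin{proof}
Condition (1) holds by the definition of~$H$.
For (2), first let $O$ be an orbit on which $D(\cdot)$ is not constant.
By Lemma~\ref{L-UpDown}(b), $R$ is a field and some member of $O$ has a block hanging from it.
By transitivity, every member does.
A block hanging from $b\in O$ is below no other member of the antichain~$O$.
Hence Lemma~\ref{L-UpDown}(b) applies to any distinct $b,b'\in O$.
It shows that $U(b)=U(b')$ and that $D(b)\setminus D(b')$ is the set of blocks hanging from~$b$, all of which have size one.

The blocks hanging from members of $O$ have smaller height than the members of~$O$, whereas every block above one of them has at least that height.
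So the hanging blocks form an antichain.
We will repeatedly use that if $a$ hangs from $b$, then $ha$ hangs from $hb$ and from no other block.

\emph{Step 1: $|O|=2$.}
Suppose that $b_1,b_2,b_3\in O$ are distinct.
Lemma~\ref{L-Swap} with $J=\ideal{b_1,b_2,b_3}$ gives $g_1\in H$ that interchanges $b_2,b_3$ and fixes~$b_1$.
It also gives $g_2\in H$ that interchanges $b_1,b_3$ and fixes~$b_2$.
Let $a_3$ hang from~$b_3$.
Put $a_2=g_1a_3$ and $a_1=g_2a_3$, so that $a_i$ hangs from~$b_i$.
Define
\[
   \lambda(r,s)=r(e_{b_1}+e_{a_3})+s(e_{b_2}+e_{a_1}),\qquad
   \lambda'(r,s)=r(e_{b_1}+e_{a_2})+s(e_{b_2}+e_{a_3}).
\]
For $rs\ne0$ both vectors have the ideal $\ideal{b_1,b_2,a_3}$.
For $s=0$ their ideals are related by~$g_1$, and for $r=0$ by~$g_2$.
So \eqref{e-Test} gives $h\in H$ with
\[
   h\ideal{b_1,a_3}=\ideal{b_1,a_2},\qquad h\ideal{b_2,a_1}=\ideal{b_2,a_3}.
\]
In each of these ideals, the two generators are the maximal elements.
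Comparing heights yields $ha_3=a_2$ and $hb_2=b_2$.
But $ha_3=a_2$ implies $hb_3=b_2$, a contradiction.

\emph{Step 2: $O$ is an upper rung.}
Write $O=\{b,b'\}$, and let $g\in H$ interchange $b$ and~$b'$.
Let $a$ hang from~$b$ and put $a'=ga$.
Then $g$ leaves $U(a)\cup U(a')=O\cup U(b)$ invariant.
Suppose that another block $c\neq a$ hangs from~$b$.
Lemma~\ref{L-Swap} with $J=\ideal{a,a',c}$ gives $h\in H$ that interchanges $a,a'$ and fixes~$c$.
Then $hb=b'$ and $hb=b$, which is impossible.
So $a$ and $a'$ are the only blocks hanging from $b$ and~$b'$, respectively.
Consequently, $\{a,a'\}$ is an orbit and $D(b)\setminus\{a\}=D(b')\setminus\{a'\}$.
Since $U(a)\neq U(a')$, Lemma~\ref{L-UpDown}(b) applied to this orbit forces $D(a)=D(a')$.
Thus $a,a',b,b'$ is a ladder as required in~(2).

Finally, let $O$ be an orbit on which $U(\cdot)$ is not constant.
By Lemma~\ref{L-UpDown}(a), two of its members $a,a'$ hang from distinct blocks $b,b'$.
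These lie in one orbit, and $a\in D(b)\setminus D(b')$.
By the first part, that orbit is the upper rung of a ladder whose lower rung is the orbit of~$a$.
\end{proof}

\begin{prop}\label{P-Gen}
Let $\tau$ be the transposition of two twins in the same orbit, or the flip of a ladder whose rungs are orbits.
Then $\tau\in H$.
\end{prop}

\begin{proof}
Let $J$ be an ideal with $\tau J\neq J$, and consider the ideal $J'=J\cup\tau J$.
We must show $\omega(\tau J)=\omega(J)$, and we may interchange the roles of $J$ and~$\tau J$.

Let $\tau=(m\;m')$, with $m\in J$ and $m'\notin J$.
Then $J$ is disjoint from $U(m')=U(m)$, so $m,m'$ are maximal in $J'=J\cup\{m'\}$.
The element of $H$ given by Lemma~\ref{L-Swap} maps $\tau J=J'\setminus\{m\}$ to $J=J'\setminus\{m'\}$.

Let $\tau$ be the flip of the ladder $Q=\{a,a',b,b'\}$.
Every element of $H$ acts on $Q$ as the identity or as~$\tau$.
We may assume that $J\cap Q$ is $\{a\}$, $\{a,b\}$, or $\{a,a',b\}$.
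In the first case $a,a'$ are maximal in~$J'$.
In the other two cases $b,b'$ are maximal in~$J'$, because $J$ is disjoint from $U(b')=U(b)$.
Since the rungs are orbits, Lemma~\ref{L-Swap} applies.
It gives $h\in H$ that fixes $J'$ and acts on $Q$ as~$\tau$.
Then $h$ leaves $J'\setminus Q=J\setminus Q$ invariant, and so $hJ=\tau J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
Assume (ii).
The elements of $\cG(\bP,\cO)$ are isometries, and by Theorem~\ref{T-Suff} every weight-preserving linear map is the restriction of one of them.
This proves~(i) and identifies the isometry group.
Moreover $H_{\cO}\subseteq H$.
Every $h\in H$ preserves the compositions of $\ideal p$ and $D(p)$, and hence the class of~$p$.
So the classes are the orbits of~$H$.

Assume (i), and let $\cO$ be the partition into orbits.
By Proposition~\ref{P-Orbits} it satisfies (1) and~(2).
These two conditions are all that is used in the definition of $H_{\cO}$ and in Lemma~\ref{L-Comp}.
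Proposition~\ref{P-Gen} gives $H_{\cO}\subseteq H$, so ideals of equal composition have equal weight.
Conversely, let $\omega(J)=\omega(J')$.
Applying \eqref{e-Test} to $r\mapsto re_J$ and $r\mapsto re_{J'}$ gives $J'=hJ$ with $h\in H$.
Thus $J$ and $J'$ have the same composition.

It remains to verify~(3).
Suppose that an orbit $O$ of blocks of size at least two has distinct members $p_1,\dots,p_N$, where $N=N(R)$.
Since $N\geq3$, it consists of twins.
Take $M,K_j,K'_j$ from Lemma~\ref{L-IsoEq}(b).
Let $\lambda:M\to R^n$ be a linear map whose component in $p_j$ has kernel~$K_j$ and whose other components vanish.
Define $\lambda'$ likewise from the~$K'_j$.
The ideal of $\lambda(y)$ is generated by the $p_j$ with $y\notin K_j$.
As the $p_j$ are twins, its composition depends only on the number of these generators.
Hence \eqref{e-Iso} gives $\wt\circ\lambda=\wt\circ\lambda'$.
By~\eqref{e-Test}, some $h\in H$ maps $\bigcup_yI(\lambda(y))$ onto $\bigcup_yI(\lambda'(y))$.
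But these sets meet $O$ in $N-1$ and $N$ blocks, respectively, a contradiction.
\end{proof}

\section{Poset Weights, Matrix Groups, and Combinatorial Weights}\label{S-Appl}

In this section we apply Theorem~\ref{T-Main} to the problems named in the introduction.
We begin with weighted posets.
The first condition in the next result is the unique decomposition property of \cite{EFM18,MF18,XKH22}, with block sizes taken into account.
The second is what must be added to it.

\begin{cor}\label{C-Weighted}
Let $R$ be any finite Frobenius ring, $\bP$ any block poset, and $\nu$ any positive labeling.
Let $H$ be the group of automorphisms of $\bP$ that preserve~$\nu$.
The weighted poset block weight satisfies the extension theorem if and only if any two ideals of equal weight lie in the same $H$-orbit and the orbits of $H$ on~$\bP$ form an admissible partition.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{T-Main} and Lemma~\ref{L-Comp}.
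Conversely, let $\cO$ be the orbit partition.
The composition determines the weight because $\nu$ is constant on orbits, and the weight determines the composition by the first condition.
\end{proof}

\begin{exa}
(a) We recover \cite[Thms.~7.4 and~7.6]{BGL15}.
Suppose that a poset weight satisfies~(ii), and let $p,p'$ be incomparable.
With $J=D(p)\cup D(p')$, the ideals $J\cup\{p\}$ and $J\cup\{p'\}$ have the same size, so $p,p'$ lie in one class.
As classes are antichains, distinct elements are incomparable exactly when they lie in one class.
This means that the poset is hierarchical.
Conversely, the levels of a hierarchical poset consist of twins, and the size of an ideal determines how many elements it has on each level.

(b) Let $\bP$ consist of $t\geq2$ disjoint chains with $m\ge2$ elements each, with blocks of size one and label $(t+1)^j$ on level~$j$.
The weight then encodes the \emph{shape} of a vector, that is, the multiset of the Rosenbloom--Tsfasman weights of its $t$ components.
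The failure of the extension theorem for $t=2$, $m=4$, and $R=\F_2$ is shown in \cite[Ex.~6.9]{BGL15}.
Here $H=S_t$, the first condition of Corollary~\ref{C-Weighted} holds, and the orbits are the levels.
The bottom level does not consist of twins, so for admissibility it has to be a lower rung.
Hence the extension theorem holds if and only if $t=m=2$ and $R$ is a field.
\end{exa}

\begin{cor}\label{C-Groups}
Let $q\geq5$, and let $\cU\le\GL(n,\F_q)$ contain all invertible diagonal matrices.
Then $\cU$ has the local-global property if and only if $\cU=\cG(\bP,\cO)$ for a block poset $\bP$ and an admissible partition~$\cO$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{T-Suff}.
For necessity, number the orbits of $\cU$ on $\F_q^n$ by $0,1,2,\dots$, starting with $\{0\}$.
Vectors with the same support lie in the same orbit, so this defines a support weight.
Its weight-preserving linear maps are the local $\cU$-maps.
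By the local-global property, it satisfies the extension theorem and its isometry group is~$\cU$.
Now apply Theorem~\ref{T-Main}.
\end{proof}

For combinatorial weights we need a simple observation.

\begin{rem}\label{R-Single}
If $e_1,\dots,e_n$ all have the same composition, then $\bP$ is an antichain and $\cO$ has a single class.
Indeed, the ideal generated by a minimal block has one element, so every principal ideal consists of one element of that same class.
\end{rem}

\begin{theo}\label{T-Comb}
Let $R$ be any finite Frobenius ring.
The combinatorial weight $\wt_{\cF}$ satisfies the extension theorem if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\cF$ is a partition of $[n]$ into $t$ sets of the same size $k$, where $k=1$ or $t<N(R)$.
\item[(b)] $R=\F_2$, $n\geq3$, and $\cF$ consists of all $k$-subsets of $[n]$, where $k=2$ or $k=n-1$.
\end{enumerate}
\end{theo}

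\begin{proof}
First assume that $R\neq\F_2$ or that $\cF$ is a partition.
Then $\wt_{\cF}$ is of type (B) or~(A).
If (a) holds, then (ii) of Theorem~\ref{T-Main} holds with a single class.
Conversely, assume~(ii).
All $e_i$ have weight one, so Remark~\ref{R-Single} applies.
A nonempty set then has weight one if and only if it lies in a block.
The members of $\cF$ are the maximal sets of weight one, so they are the blocks.
Admissibility gives~(a).

Now let $R=\F_2$, and suppose that $\cF$ is not a partition.
Identify vectors with their supports, and let $\Delta$ be the family of all subsets of members of~$\cF$.
Suppose that the extension theorem holds.
Then the isometries are transitive on the vectors of any given weight, and they preserve~$\Delta$.
Hence
\[
    c(x)=|\{y\in\Delta\mid x+y\in\Delta\}|
\]
depends only on $\wt_{\cF}(x)$.

Let $\{i,j\}\in\Delta$ with $i\ne j$.
Let $A_i$, $A_j$, and $A_{ij}$ be the families of sets $T\subseteq[n]\setminus\{i,j\}$ for which $T\cup\{i\}$, $T\cup\{j\}$, and $T\cup\{i,j\}$, respectively, belongs to~$\Delta$.
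Counting the pairs $\{y,x+y\}$ gives
\[
   c(e_i)=2|A_i|+2|A_{ij}|,\quad c(e_j)=2|A_j|+2|A_{ij}|,\quad c(e_i+e_j)=2|A_i\cap A_j|+2|A_{ij}|.
\]
These numbers are equal, so $A_i=A_j$.
Thus the transposition $(i\;j)$ preserves~$\Delta$.

Consider the graph on $[n]$ whose edges are the $2$-sets in~$\Delta$.
Every member of $\Delta$ lies in one connected component, and the transpositions along the edges of a component $X$ generate its symmetric group.
Hence the members of $\Delta$ inside $X$ are all subsets of size at most some~$k_X$.
As $\cF$ is not a partition, some component has $2\le k_X<|X|$.

A subset $x\subseteq X$ of size $k_X+1$ has weight two, and its nonempty proper subsets show that $c(x)\ge6$.
If $i,j$ were in different components, then $e_i+e_j$ would have weight two and $c(e_i+e_j)=2$, since only $y=e_i$ and $y=e_j$ would be counted.
So $X=[n]$, and $\cF$ consists of all $k$-subsets for some $2\le k<n$.

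Suppose that $3\le k\le n-2$, so that $e_1+e_2+e_3$ has weight one.
Let $\beta_d$ be the number of vectors in $\F_2^{n-3}$ of Hamming weight at most $k-d$.
Sorting $y$ by its first three entries gives
\[
   c(e_1)=2(\beta_1+2\beta_2+\beta_3),\qquad c(e_1+e_2+e_3)=2(3\beta_2+\beta_3).
\]
The difference is $2\binom{n-3}{k-1}>0$, a contradiction.
This proves~(b).

It remains to check that the weights in (b) satisfy the extension theorem.
For $k=2$, appending a parity bit identifies $\F_2^n$ with the even-weight code of length $n+1$, and it turns $2\,\wt_{\cF}=2\lceil\wtH/2\rceil$ into the Hamming weight.
By Theorem~\ref{T-Wood}, a weight-preserving map is induced by a permutation of the $n+1$ coordinates, which preserves the even-weight code.

For $k=n-1$, the all-one vector $\mathbf 1$ has weight two and all other nonzero vectors have weight one.
A weight-preserving map $f$ on $\cC$ either fixes $\mathbf 1$, or $\mathbf 1$ lies in neither $\cC$ nor $f(\cC)$.
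In both cases $f$ extends to a linear automorphism fixing $\mathbf 1$, which is an isometry.
\end{proof}

Pinheiro et al.~\cite[Sec.~5]{PMF19} conjectured that a connected covering has the extension property if and only if it consists of all subsets of some size~$k$.
Theorem~\ref{T-Comb} proves the ``only if'' part.
The ``if'' part was disproved in~\cite{XKH22r}.
We now see that it holds exactly for $k\in\{1,2,n-1,n\}$ over $\F_2$, and for $k\in\{1,n\}$ over all other finite Frobenius rings.
For disconnected coverings, our list agrees with that of~\cite{PMF19} over~$\F_2$.
Over larger fields $\F_q$ it also includes equal-size partitions with up to $q$ parts, in accordance with~\cite{Dy16}.

\begin{rem}
The restrictions on the size of a field in Theorem~\ref{T-Main} and Corollary~\ref{C-Groups} cannot be dropped.
Consider the monotone weight $\lceil\wtH/2\rceil$ over $\F_2$ with $n\geq3$, and the weights of Example~\ref{E-Witt} over $\F_3$ and $\F_4$ with $n>\ell$.
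All of them satisfy the extension theorem.
If one of them had the same level sets as some $\comp$, then by Remark~\ref{R-Single} its level sets would be those of the number of nonzero blocks.
Comparing $e_i$ with $e_i+e_j$ would give a single block over $\F_2$, and blocks of size one over $\F_3$ and~$\F_4$.
A vector of Hamming weight $3$, respectively $\ell+1$, rules this out.
The isometry groups of these weights contain the diagonal group and have the local-global property, and their orbits are the level sets.
They are not of the form $\cG(\bP,\cO)$, because over a field the orbits of that group are the level sets of $\comp$, by Theorem~\ref{T-Suff} for codes of dimension one.
\end{rem}

\end{document}
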